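\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\avg}[1]{\langle{#1}\rangle}
\newcommand{\cm}{c_{\max}}
\begin{document}

\title{Clique and chromatic numbers of random scale-free networks to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a random scale-free network with exponent $\gamma<3$, the $H$ nodes above the structural cutoff form a clique, and to leading order no clique is larger. We compute the next order exactly. With the natural cutoff, both the clique number and the chromatic number equal $H+(\kappa+o(1))\sqrt{(\gamma-1)H}$. The universal constant $\kappa\simeq0.8086$ is the one found by M\'ezard and Parisi for random minimum matching in pseudo-dimension two. It follows that the two numbers have the same Gaussian limit law. At the structural cutoff itself we improve both bounds of Bianconi and Marsili on the clique number.
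\end{abstract}
\maketitle

A broad degree distribution changes the dense subgraphs of a network. An Erd\H{o}s--R\'enyi graph with finite average degree typically has no complete subgraph, or clique, on four nodes \cite{JLR}. If instead the degrees follow a power law with exponent $\gamma<3$, the size $\cm$ of the largest clique can grow as a power of the number $N$ of nodes. So then does the chromatic number $\chi\ge\cm$, the least number of colors with which linked nodes can be colored differently.

Bianconi and Marsili \cite{BM} established the growth of $\cm$ in the hidden variable ensemble \cite{HV}, with fitnesses cut off at $1-\epsilon$ times the structural cutoff, the value at which link probabilities reach one. For $\epsilon>0$ they found logarithmic growth. Two-point concentration has since been proved for rank-one graphs with link probabilities bounded away from one \cite{BCH}. For $\epsilon=0$ they found an upper bound $\bar c$ growing as a power of $N$, and a lower bound of order $\bar c^{2/3}$. McKinley \cite{McK} determined the clique number up to a constant factor for dense graphs with the same local behavior; her result corresponds to the order $\bar c$.

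Real networks have many {\em hubs}, nodes above the structural cutoff, and Ref.~\cite{BM} ends by calling for a theory that includes them. Capping the link probabilities at one gives the Chung--Lu model \cite{CL}. Janson, {\L}uczak and Norros \cite{JLN} found the leading order of $\cm$ in a Poissonian variant, and observed that in the capped model $\cm=(1+o(1))\avg H$, where $H$ is the number of hubs. To our knowledge this is the most precise published estimate. Later work on the model counts cliques of fixed size \cite{counts}. For the chromatic number of related ensembles there are order of magnitude and leading order results \cite{chrom}.

How much larger than the set of hubs is the largest clique, and how many more colors are needed? We show that the two questions have the same answer, summarized in Table~\ref{table}. The excess is as large as the fluctuations of $H$, so it is needed for a limit law. Its coefficient is
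\begin{equation}\label{kappa}
\kappa=-\int_{-\infty}^{\infty}p(x)\ln p(x)\,dx ,
\end{equation}
where, with $s_+=\max(s,0)$, the function $p$ solves
\begin{equation}\label{MP}
p(x)=\exp\Big[-\int_{-\infty}^{\infty}(x+y)_+\,p(y)\,dy\Big].
\end{equation}
Written for $p(\sqrt2x)$, this is the M\'ezard--Parisi equation of random minimum matching in pseudo-dimension two \cite{MP,Was}. Salez \cite{Salez} proved that it has exactly one solution $\mathbb R\to[0,1]$. In the notation of W\"astlund \cite{Was}, $\kappa=\sqrt2\,\beta_M(2)$, and the numerical value reported there gives $\kappa\simeq0.8086$. The proofs do not use this value.

The method is to study the {\em missing} links among nodes close to the structural cutoff. They form a sparse graph on which the leaf removal of Karp and Sipser \cite{KS} turns out to be asymptotically exact. Independent sets of this graph give cliques, and its matchings give colorings.

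\begin{table}
\centering
\begin{tabular}{|c|c|c|}
\hline\hline
Cutoff & Earlier & Here\\
\hline
structural & $\bar c^{2/3}\lesssim\cm\le\bar c$ \cite{BM} & $0.49\le\cm/\bar c\le0.82$\\
($\epsilon=0$) & order $\bar c$, cf.~\cite{McK} & $\chi/\cm\to\infty$\\
\hline
natural & $\cm\simeq\avg H$ \cite{JLN} & $\cm-H\simeq\kappa\sqrt\lambda$\\
or none & & $\chi-H\simeq\kappa\sqrt\lambda$\\
 & & Gaussian limit law\\
\hline\hline
\end{tabular}
\caption{Clique and chromatic numbers for $\gamma<3$. The scale $\lambda$ is defined in Eq.~(\ref{lambda}). In the first case $\bar c\simeq\sqrt{e\lambda}$, and in the second $\lambda\simeq(\gamma-1)H$.}\label{table}
\end{table}

{\em Hidden variable ensemble.}
Fix $1<\gamma<3$ and $m>0$. The $N$ nodes receive independent fitnesses $q_i$ with density $\rho_0q^{-\gamma}$ on $[m,Q]$. Given these, pairs are linked independently with probability
\begin{equation}
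r(q,q')=\min\Big(1,\frac{qq'}{q_s^2}\Big),\qquad q_s=\sqrt{\avg qN}.
\end{equation}
The hubs are the nodes with $q_i\ge q_s$. We allow any cutoff $q_s\le Q(N)\le\infty$, except that for $\gamma\le2$ we require $Q=O(N^{1/(\gamma-1)})$, the order of the natural cutoff. Put
\begin{equation}\label{lambda}
D=\ln(Q/q_s),\qquad \lambda=N\rho_0\,q_s^{1-\gamma}.
\end{equation}
The case $\epsilon=0$ of Ref.~\cite{BM} is $D=0$. For $\gamma>2$, $\lambda$ is of order $N^{(3-\gamma)/2}$. For $\gamma\le2$, the bound $\avg q=O(Q^{2-\gamma}\ln Q)$ gives $\lambda\ge N^{1/2-o(1)}$. Thus $\lambda$ always grows at least as a power of $N$.

We write whp for ``with probability tending to one as $N\to\infty$''. For random quantities, $o(\cdot)$ is meant in probability.

\medskip\noindent{\bf Theorem.}
{\em (a) For every $D=D(N)\ge0$,}
\[
\kappa-o(1)\le\frac{\cm-H}{\sqrt\lambda}\le\Big(\frac{\pi^2}{3}\Big)^{1/4}+o(1).
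\]
{\em (b) If $D\sqrt\lambda\to\infty$, then}
\[
\cm=H+(\kappa+o(1))\sqrt\lambda .
\]
{\em (c) If $D\ln N\to\infty$, then also}
\[
\chi=H+(\kappa+o(1))\sqrt\lambda .
\]
{\em If instead $D\ln N\to0$, then $\chi/\cm\to\infty$ in probability.}
\medskip

With the natural cutoff or with none, $D\to\infty$, and $H$ is binomial with mean $h\simeq\lambda/(\gamma-1)=o(N)$. Its central limit theorem and parts (b) and (c) give, in distribution,
\begin{equation}\label{clt}
\Big(\frac{\cm-h}{\sqrt h},\frac{\chi-h}{\sqrt h}\Big)\to(Z,Z),
\end{equation}
where $Z$ is Gaussian with mean $\kappa\sqrt{\gamma-1}$ and variance one. The rest of the paper proves the theorem.

{\em The conflict graph.}
Let $a=\gamma-1$ and $M=\sqrt\lambda$, and give node $i$ the position $x_i=M\ln(q_s/q_i)$. Hubs have $x_i\le0$. The mean density of nodes at $x$ is $Me^{ax/M}$, for $-DM\le x\le M\ln(q_s/m)$. Say that two nodes are in {\em conflict} if they are not linked. This has probability
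\begin{equation}\label{conf}
1-e^{-(x_i+x_j)_+/M}.
\end{equation}
Let $\Gamma$ be the graph of conflicts. Cliques of the network are independent sets of $\Gamma$. We write $\alpha$ for the size of a largest independent set and $\nu$ for the number of edges in a largest matching.

Let $H+n(x)$ be the number of nodes with $x_i\le x$. Then $|n(x)|$ is binomial. Bernstein's inequality on a grid of spacing $1/M$, together with the monotonicity of $n$, shows that whp
\begin{equation}\label{count}
\Big|n(x)-M\!\int_0^x\! e^{ay/M}dy\Big|\le\big(1+\sqrt{M|x|}\big)\ln^2M
\end{equation}
for all $-M\min(D,1)\le x\le M$.

{\em Average number of cliques.}
We use the generating function of Ref.~\cite{BM}, but at fixed positions. This discards rare fitness configurations, in the spirit of a suggestion in Ref.~\cite{McK}. Fix $T\ge0$ and $\beta,\mu>0$, and let $c=\lceil\beta M\rceil+1$. Given the positions, the mean number of $c$-cliques within $\{x_i>T\}$ is
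\[
\sum_{\cal C}\prod_{i\in\cal C}e^{-(c-1)x_i/M}\le e^{-\mu c}\prod_{x_i>T}\big(1+e^{\mu-\beta x_i}\big).
\]
The logarithm of the last product is a sum of $N$ independent, bounded, nonnegative terms. By dominated convergence its mean is $M\Lambda(\mu-\beta T)/\beta+o(M)$, where $\Lambda(y)=\int_{-\infty}^y\ln(1+e^s)ds$. Its variance is therefore $O(M)$. By the Chebyshev and Markov inequalities, whp there is no such clique if
\begin{equation}\label{first}
\beta^2\mu>\Lambda(\mu-\beta T).
\end{equation}

Since $\ln(1+e^s)=s_++\ln(1+e^{-|s|})$, we have $\Lambda(\mu)\le\mu^2/2+\pi^2/6$. For $T=0$ and $\mu=\pi/\sqrt3$, condition (\ref{first}) thus holds whenever $\beta^2>\pi/\sqrt3$. Adding the $H$ hubs proves the upper bound in (a).

Taking instead $\mu=1$ and $\beta=\eta/2$, we see that for every $\eta>0$ and all large enough $T$, whp
\begin{equation}\label{tail}
\alpha\big(\Gamma[\{x_i>T\}]\big)\le\eta M .
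\end{equation}
Here $\Gamma[U]$ denotes the subgraph induced on $U$.

{\em Leaf removal.}
We need the message passing form of leaf removal \cite{KS,ZM}, and we include a proof of the bounds that it gives. Take any finite graph with node set $U$, and replace each edge by two opposite arcs. Label the arcs in rounds. An unlabeled arc $i\to j$ gets label 1 if all arcs $l\to i$ with $l\ne j$ got 0 in earlier rounds; this holds at once if $i$ is a leaf. It gets label 0 if one of them got 1 in an earlier round. Continue until nothing changes, and let $\tau(i\to j)$ be the round in which $i\to j$ is labeled.

Let $A_0$ be the set of nodes whose incoming arcs are all labeled 0. Let $A_1$ consist of those with one incoming 1 and all other incoming arcs labeled 0, and $A_*$ of those with an unlabeled incoming arc. We claim that
\begin{equation}\label{leaf}
|A_0|+\frac{|A_1|}2\le\alpha\le|U|-\nu\le|A_0|+\frac{|A_1|}2+|A_*| .
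\end{equation}
The middle inequality holds in every graph. For the others, note that if $i\in A_1$ receives its 1 from $i'$, then $i\to i'$ has label 1 and $i'\in A_1$. So $A_1$ splits into pairs $\{i,i'\}$.

From each pair choose the node that sent its 1 first, breaking ties arbitrarily. If two chosen nodes $i,l$ were adjacent, then $l\to i$ would have label 0, caused by $l'\to l$. Hence
\[
\tau(l\to l')\le\tau(l'\to l)<\tau(l\to i)<\tau(i\to i').
\]
Exchanging $i$ and $l$ gives a contradiction. A node of $A_0$ sends 1 to all its neighbors, so it has none in $A_0\cup A_1$. Thus $A_0$ and the chosen nodes form an independent set, which proves the first inequality.

Next let $R$ be the set of nodes that receive a 1, and let $\sigma(i)$ be a sender of the earliest 1 to $i\in R$. If $\sigma(i)=\sigma(l)=j$ with $i\ne l$, then $l\to j$ has label 0 and
\[
\tau(j\to l)<\tau(l\to j)<\tau(j\to i).
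\]
Symmetry again gives a contradiction, so $\sigma$ is injective. Moreover $\sigma(i)$ can receive a 1 only from $i$, in which case the two form a pair of $A_1$. The edges $\{i,\sigma(i)\}$ are therefore a matching of size $|R|-|A_1|/2$. As $U\setminus R\subset A_0\cup A_*$, the last inequality follows.

{\em Solution in a finite window.}
Fix $T>0$. Call a deterministic, $N$-dependent family $U$ of positions in $[-T,T]$ {\em uniform} if $M^{-1}\sum_{i\in U}\delta_{x_i}$ converges weakly to Lebesgue measure on $[-T,T]$. Draw conflicts on $U$ by Eq.~(\ref{conf}).

The conflict probabilities are $(x_i+x_j)_+/M+O(M^{-2})$, so this is a sparse random graph with a bounded continuous kernel \cite{BJR}. The neighborhood of a node, up to any fixed depth, converges to a branching process in which the children of $x$ form a Poisson process of intensity $(x+y)_+dy$ on $[-T,T]$. The neighborhoods of two nodes are asymptotically independent, so the frequencies of local properties converge in probability.

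Write $Kf(x)=\int_{-T}^T(x+y)_+f(y)dy$. In the branching process, consider the arc from a node at $x$ to its parent. Let $f_\ell(x)$ be the probability that it has label 1 after $\ell$ rounds, and $g_\ell(x)$ the probability that it does not have label 0. Then $f_0=0$, $g_0=1$ and
\[
f_{\ell+1}=e^{-Kg_\ell},\qquad g_{\ell+1}=e^{-Kf_\ell}.
\]
The monotone limits $f\le g$ satisfy $f=e^{-Kg}$ and $g=e^{-Kf}$.

These are also the equations of W\"astlund's truncated matching problem, for which he proved $f=g$ \cite{Was}. For our kernel there is a short direct proof. We have $f(-T)=g(-T)=1$ and $f'(x)=-f(x)\int_{-x}^Tg$, and likewise with $f,g$ exchanged. Integrating,
\[
1-f(T)=\iint_{x+y>0}f(x)g(y)\,dx\,dy=1-g(T).
\]
Hence $Kf(T)=Kg(T)$, that is, $\int(T+y)(g-f)(y)dy=0$. Since $g-f$ is continuous and nonnegative, $f=g$. Call this function $p_T$, and put $u_T=Kp_T=-\ln p_T$.

After $\ell$ rounds, the numbers of arcs into a root at $x$ that have label 1 and that are unlabeled are independent Poisson variables. Their means are $Kf_\ell(x)\to u_T(x)$ and $K(g_\ell-f_\ell)(x)\to0$. Letting $N\to\infty$ and then $\ell\to\infty$, we obtain
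\[
\frac{|A_0|}M\to\int p_T,\quad\frac{|A_1|}M\to\int u_Tp_T,\quad\frac{|A_*|}M\to0 .
\]
Define $\kappa_T$ by $T+\kappa_T=\int_{-T}^T(1+u_T/2)p_T$. Then Eq.~(\ref{leaf}) gives
\begin{equation}\label{window}
\frac\alpha M\to T+\kappa_T,\qquad\frac{|U|-\nu}M\to T+\kappa_T .
\end{equation}
If we take two uniform families and draw conflicts only between them, the branching process is the same and there are twice as many nodes. For this bipartite graph,
\begin{equation}\label{bip}
\alpha/M\to2(T+\kappa_T).
\end{equation}
These limits hold in probability and, since the ratios are bounded, in mean.

We now show that $\kappa_T\to\kappa$ as $T\to\infty$. Symmetrizing in $x$ and $y$,
\[
-\int xp_T'=\iint_{x+y>0}x\,p_T(x)p_T(y)\,dx\,dy=\frac12\int u_Tp_T .
\]
By parts, the left side is $\int p_T-T-Tp_T(T)$. Therefore
\begin{equation}\label{kT}
\kappa_T=\int_{-T}^Tu_Tp_T+Tp_T(T).
\end{equation}
Since $u_T''(x)=p_T(-x)$, the quantity
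\[
p_T(x)+p_T(-x)-u_T'(x)u_T'(-x)
\]
has zero derivative. At $x=T$ it equals $1+p_T(T)$, so $p_T(0)\ge1/2$. As $p_T$ decreases, $p_T\ge1/2$ on $[-T,0]$. For $0\le x\le T$ we get in turn
\[
u_T(x)\ge\frac{x^2}4,\qquad u_T(-x)\le\int_x^\infty ye^{-y^2/4}dy=2e^{-x^2/4}.
\]
Thus $Tp_T(T)\to0$, and $u_Tp_T\le2e^{-x^2/8}$ on $[-T,T]$. By Helly's theorem, every sequence $T\to\infty$ has a subsequence along which $p_T$ converges pointwise. By dominated convergence the limit solves Eq.~(\ref{MP}), so it is $p$, and Eq.~(\ref{kT}) tends to Eq.~(\ref{kappa}).

{\em Clique number.}
Condition on positions that satisfy Eq.~(\ref{count}), and write
\[
W_b=\{i:\ b-T<x_i\le b+T\}.
\]
A node with $x_i\le-T$ is linked to every other node with $x_j\le T$. So the largest clique within $\{x_i\le T\}$ has size $H+n(-T)+\alpha(\Gamma[W_0])$.

If $DM\to\infty$, then $W_0$ is uniform and $n(-T)=-TM+o(M)$. By Eq.~(\ref{window}) this size is $H+\kappa_TM+o(M)$. By Eq.~(\ref{tail}) the other nodes add at most $\eta M$. Taking $\eta$ small and then $T$ large proves (b).

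For arbitrary $D\ge0$, whenever $DM<T$ add auxiliary hubs with spacing $1/M$ in $(-T,-DM)$, linked by the same rule. The enlarged window is uniform. Hence there is a clique exceeding the enlarged number of hubs by $\kappa_TM+o(M)$. Deleting the auxiliary hubs leaves a clique of at least $H+\kappa_TM-o(M)$ true nodes. This completes (a).

{\em Chromatic number.}
Assume $D\ln N\to\infty$. By (b) we need only an upper bound on $\chi$. Let $X=\lceil M^{2/5}\rceil$ and $V=\{i:x_i\le X\}$. We condition on positions that satisfy Eq.~(\ref{count}), so that
\begin{equation}\label{flat}
\sup_{|x|\le2X}|n(x)-Mx|=O(M^{4/5}).
\end{equation}
Two nodes in conflict may share a color. So $V$ can be colored with $|V|-\nu(\Gamma[V])$ colors, each used at most twice. The first three steps below bound this number. The fourth shows that the remaining nodes need no new color.

Fix $0<\eta<1$, put $k=\lceil\eta M\rceil$, and choose an integer $T\ge2$ with
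\[
16e^2\eta^{-4}e^{-\eta(2T-2)}\le\tfrac12,\qquad\kappa_T,\kappa_{2T}\le\kappa+\eta .
\]

\smallskip\noindent$\bullet$ {\em Step 1: unavoidable conflicts.}
Whp the following holds for all integers $s,t\in[-X,X]$ with $s+t\ge2T-2$. Any two disjoint $k$-subsets $A,B$ of $V$, lying above $t$ and above $s$ respectively, are joined by a conflict.

Indeed, all sums $x_i+x_j$ between $A$ and $B$ are positive, so the probability of no conflict is
\[
\exp\Big[-\frac kM\sum_{i\in A\cup B}x_i\Big]\le\prod_{i\in A\cup B}e^{-\eta x_i}.
\]
By Eq.~(\ref{flat}) each unit interval in $(-X,X]$ holds at most $2M$ nodes, so $\sum_{t<x_i\le X}e^{-\eta x_i}\le4Me^{-\eta t}/\eta$. Using $k!\ge(\eta M/e)^k$, the mean number of pairs $A,B$ without a conflict is at most
\[
\big(16e^2\eta^{-4}e^{-\eta(s+t)}\big)^k\le2^{-k}.
\]
There are only $O(X^2)$ choices of $s$ and $t$.

\smallskip\noindent$\bullet$ {\em Step 2: pairs of sets.}
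Whp, all sets $I,J\subset V$, possibly overlapping, with no conflict between a node of $I$ and a node of $J$ satisfy
\begin{equation}\label{IJ}
|I|+|J|\le2H+(2\kappa+8\eta)M .
\end{equation}

For an integer $b$ with $T\le|b|\le X+T$, the windows $W_b$ and $W_{-b}$ are disjoint. Let $\Gamma_b$ be the bipartite graph of conflicts between them. Shifting the two windows by $-b$ and $b$ leaves Eq.~(\ref{conf}) unchanged. By Eq.~(\ref{flat}) it makes them uniform, for any sequence $b=b(N)$. So Eq.~(\ref{bip}) holds in mean, uniformly in $b$. Changing the edges at one node changes $\alpha$ by at most one, and Azuma's inequality \cite{JLR} bounds the probability of a deviation $\eta M$ by $e^{-{\rm const}\cdot M}$. Hence whp, for all these $b$,
\begin{equation}\label{allb}
\alpha(\Gamma_b)\le(2T+2\kappa_T+\eta)M+o(M).
\end{equation}

Given $I$ and $J$, let $t$ be the least integer $\ge-X$ such that $I$ has fewer than $2k$ nodes above $t$. Define $s$ likewise for $J$. If $s$ or $t$ equals $-X$, then $s+t\le0$. Otherwise we can choose disjoint $k$-subsets of $I$ above $t-1$ and of $J$ above $s-1$, and Step 1 gives $s+t<2T$. Put $b=t-T$. In both cases, apart from fewer than $2k$ nodes each, $I$ lies in $\{x_i\le b+T\}$ and $J$ lies in $\{x_i\le-b+T\}$.

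If $|b|\ge T$, then $(I\cap W_b)\cup(J\cap W_{-b})$ is independent in $\Gamma_b$, so
\[
|I|+|J|\le4k+2H+n(b-T)+n(-b-T)+\alpha(\Gamma_b).
\]
Equations (\ref{flat}) and (\ref{allb}) now give Eq.~(\ref{IJ}).

If $|b|<T$, let $U=\{i:-2T<x_i\le2T\}$. For each edge $ij$ of a maximum matching of $\Gamma[U]$, at most one of $i\in I$, $j\in J$ holds, and at most one of $j\in I$, $i\in J$. Thus
\[
|I|+|J|\le4k+2\big[H+n(-2T)+|U|-\nu(\Gamma[U])\big].
\]
Equation (\ref{window}), with $2T$ in place of $T$, gives Eq.~(\ref{IJ}).

\smallskip\noindent$\bullet$ {\em Step 3: the matching.}
We use the Gallai--Edmonds theorem in the following form \cite{Diestel}. Every finite graph has a node set $S$ such that all components left by deleting $S$ are factor-critical, and their number minus $|S|$ is the number of nodes missed by a maximum matching. Factor-critical means that deleting any one node leaves a graph with a perfect matching. Such a component, unless it is a single node, has no leaf and so contains a cycle.

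Apply this to $\Gamma[V]$. Let $I$ be the set of single-node components, $w$ the number of other components, and $J=V\setminus S$. There is no conflict between $I$ and $J$, and $|V|-2\nu=|I|+w-|S|$. Equivalently,
\[
2(|V|-\nu)=|I|+|J|+w .
\]
By Step 1 with $s=t=T$, fewer than $2k$ components contain a node above $T$. The other components counted by $w$ lie in $W_0$, and they contain disjoint cycles. For fixed $\ell$, the mean number of cycles of length at most $\ell$ in $\Gamma[W_0]$ is bounded, while at most $|W_0|/\ell$ disjoint cycles are longer. Hence $w\le2k+o(M)$, and whp
\begin{equation}\label{colors}
|V|-\nu(\Gamma[V])\le H+(\kappa+6\eta)M .
\end{equation}

\smallskip\noindent$\bullet$ {\em Step 4: the remaining nodes.}
Write $z_i=x_i/M$ and take the nodes outside $V$ in increasing order of $z_i$. Reveal the links from node $i$ to the earlier nodes, and put $i$ in any color class to which it has no link. Given the past, different classes accept $i$ independently. Distinct hubs lie in distinct classes.

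Let $\delta=\min(D,0.01)$. For $X/M\le z\le\delta$, Eq.~(\ref{count}) gives at least $0.7\lambda z$ hubs with $z_j>-3z/4$, and at most $1.1\lambda z$ nodes with $0<z_j\le z$.

Suppose first that $z=z_i\le\delta$. At most $0.55\lambda z$ classes contain two or more non-hubs. So at least $0.15\lambda z$ classes consist of one of these hubs and at most one non-hub. Node $i$ conflicts with each member of such a class with probability at least $1-e^{-z/4}\ge z/5$. Since $z\ge\lambda^{-3/10}$, the probability that no class accepts $i$ is at most
\[
\exp(-0.006\lambda z^3)\le\exp(-0.006\lambda^{1/10}).
\]

For $z_i>\delta$, give each non-hub $j$ the load $\psi(z_j)$, where $\psi(z)=-\ln(1-e^{-2z})$. The mean total load is at most $\lambda\int_0^\infty\psi(z)e^{az}dz=O(\lambda)$, because $a<2$. As $\delta\ln N\to\infty$, the total load is whp at most $\lambda\sqrt{\delta\ln N}$. We include this in the conditions on the positions.

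At least $0.7\lambda\delta$ classes contain a hub with $z_j>-3\delta/4$. At least half of them have load at most $3\sqrt{(\ln N)/\delta}=o(\ln N)$. Node $i$ conflicts with such a hub with probability at least $\delta/5$, and with an earlier non-hub $j$ with probability at least $e^{-\psi(z_j)}$. So each of these classes accepts $i$ with probability at least $N^{-o(1)}$. The probability that none does is at most $\exp(-\lambda^{1-o(1)})$, uniformly in $i$.

Both failure probabilities are $o(1/N)$, so whp no new color is used. Equation (\ref{colors}) then bounds $\chi$, and $\eta$ is arbitrary. This proves the first statement of (c).
\smallskip

For the second statement, note that whp at least $\lambda$ nodes have $1<z_i\le2$. Any two of them are linked with probability at least $e^{-4}$. The mean number of link-free $j$-sets among them is at most $N^j(1-e^{-4})^{j(j-1)/2}$, which vanishes for $j=\lceil C\ln N\rceil$ and a large constant $C$. So whp $\chi\ge\lambda/(C\ln N)$. If $D\ln N\to0$, then $\avg H\le\lambda D$ and part (a) give $\cm=o(\lambda/\ln N)$. The theorem is proved.

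{\em Conclusions.}
Once the cutoff is well above the structural one, the largest clique exceeds the set of hubs by $(\kappa+o(1))\sqrt\lambda$ nodes, with the same $\kappa$ for every $1<\gamma<3$. The bound $\chi\ge\cm$ is then tight on a scale finer than the fluctuations of either number, which gives the joint law (\ref{clt}).

The proof is constructive. Given the network and its fitnesses, leaf removal finds the clique, and a maximum matching followed by Step 4 finds the coloring. If $D\ln N\to\infty$, then for every fixed $\eta>0$ these polynomial time procedures whp return a clique size and a number of colors within $\eta\sqrt\lambda$ of each other. Each certifies that the other is nearly optimal.

The exact solution uses the symmetry of the window about the structural cutoff. For bounded $D\sqrt\lambda$, including $\epsilon=0$, this symmetry is lost and we have obtained only the bounds (a). We have also not determined the order of $\chi-\cm$ beyond $o(\sqrt\lambda)$.

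\end{document}
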